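\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Hirose's duality for arbitrary punctures, endpoints and words}
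\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 33D15, 39A13}
\keywords{duality, iterated $q$-integrals, $q$-difference systems, elliptic beta integral}
\begin{abstract}
Hirose conjectured, and Seki proved, a duality for finite sums that discretize iterated integrals between two punctures $A=q^ND$ and $D$ of the four-punctured projective line.
We prove that the duality holds, with the same $q$-shifts, for four independent punctures, for every pair of endpoints, and for every word, admissible or not.
We also prove a nonterminating elliptic analogue for all endpoints and all words.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{duality} of multiple zeta values~\cite{Hoffman,Zagier} is the simplest instance of the M\"obius invariance of iterated integrals.
On the line with four punctures $A,B,C,D$, this invariance takes the following form (see \cite{HIST,Hirose}).
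Let $\sigma$ be the M\"obius involution with $\sigma(A)=D$ and $\sigma(B)=C$, and put $\omega_{u,v}=\dd\log\frac{t-u}{t-v}$.
Then
\begin{equation}\label{eq:classical}
\int_{\gamma}\omega_{u_1,v_1}\cdots\omega_{u_k,v_k}=\int_{\sigma(\gamma)^{-1}}\omega_{\sigma(v_k),\sigma(u_k)}\cdots\omega_{\sigma(v_1),\sigma(u_1)}.
\end{equation}
Here the punctures may be in any position, the path $\gamma$ may join any two of them, and divergent integrals are allowed if they are suitably regularized.

The known $q$-analogues are less general.
Bradley~\cite{Bradley} treated $q$-multiple zeta values, and Yamamoto~\cite{Yamamoto} treated one-variable multiple $q$-polylogarithms.
Hirose, Maesaka, and Watanabe~\cite{HMW} obtained dualities for finite sums that converge to $q$-multiple zeta values.
Hirose~\cite{Hirose} conjectured a $q$-analogue of \eqref{eq:classical} that contains Yamamoto's theorem, and Seki~\cite{Seki} proved it.
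Seki's theorem has three restrictions: two punctures satisfy $A=q^ND$ with an integer $N\geq0$, the path runs from $A$ to $D$, and the word is admissible.
In this paper we remove all three.

We first fix the notation.
Let $q\in\bbC$ with $0<|q|<1$.
A \emph{letter} is a formal symbol $UV$ with distinct $U,V\in\{A,B,C,D\}$, and a \emph{word} is a finite sequence of letters.
Hirose uses the six letters written in alphabetical order; the other six only introduce signs.
We write $\#_{UV}(w)$ for the number of letters of $w$ equal to $UV$ or $VU$, and $\#_{\hat Z}(w)$ for the number of those in which $Z$ does not occur.
We regard $\sigma$ as a permutation of the four symbols.
The word $\tau(w)$ is obtained by reversing the order of the letters of $w$ and replacing each $UV$ by $\sigma(V)\sigma(U)$.
A word is \emph{$(X,Y)$-admissible} if it is empty, or if $X$ does not occur in its first letter and $Y$ does not occur in its last letter.

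Let $w$ have length $k$.
A \emph{chain} for $w$ is a sequence $s=(s_0,\ldots,s_k)$ of points $s_i=(A_i,B_i,C_i,D_i)$ of $(\bbC^\times)^4$ such that $A_0,B_0,C_0,D_0$ are distinct modulo $q^{\bbZ}$ and the ratios $Z_i/Z_{i-1}$ are as follows:
\begin{equation}\label{eq:shift}
\begin{array}{l|cc}
 & Z\in\{A,D\} & Z\in\{B,C\}\\ \hline
Z\text{ occurs in the $i$th letter} & 1 & q\\
Z\text{ does not occur in the $i$th letter} & q & 1
\end{array}
\end{equation}
If the $i$th letter is $UV$, we put
\[
f_i(x)\coloneqq\frac{x}{x-U_i}-\frac{x}{x-V_i}.
\]
The \emph{standard chain} with parameters $A,B,C,D$ is the one with
\[
s_0=\bigl(A,\ Bq^{\#_{CD}(w)},\ Cq^{\#_{BD}(w)},\ Dq^{-\#_{\hat D}(w)}\bigr).
\]
For this chain, $D_k=D$, and the poles of $f_i$ are Hirose's shifted parameters.
When $w$ is $(A,D)$-admissible, Hirose specializes to $A=q^ND$ and defines
\begin{equation}\label{eq:Hirose}
L_q(w)\coloneqq\sum_{0\leq n_1\leq\cdots\leq n_k\leq N}\ \prod_{i=1}^kf_i(Aq^{-n_i}).
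\end{equation}
Seki's theorem states that $L_q(w)=L_q(\tau(w))$.

For general punctures, we replace finite sums by Jackson integrals.
Let $o\in\{0,\infty\}$.
For a meromorphic function $g$ on $\bbC^\times\cup\{o\}$ that vanishes at $o$, put
\[
J_0g(x)\coloneqq\sum_{m\geq0}g(xq^m),\qquad J_\infty g(x)\coloneqq-\sum_{m\geq1}g(xq^{-m}).
\]
Up to an additive constant, $J_og$ is the only solution of $F(x)-F(qx)=g(x)$ that is holomorphic at $o$.
\begin{definition}[The iterated $q$-integral]\label{def:L}
Let $X,Y\in\{A,B,C,D\}$ be distinct, let $w$ be $(X,Y)$-admissible, and let $s$ be a chain for $w$.
Put
\[
x_i\coloneqq\begin{cases}qX_0&\text{if }X\in\{A,D\},\\ q^iX_0&\text{if }X\in\{B,C\},\end{cases}\qquad
(o,x_{\mathrm{end}})\coloneqq\begin{cases}(0,Y_k)&\text{if }Y\in\{A,D\},\\ (\infty,qY_k)&\text{if }Y\in\{B,C\}.\end{cases}
\]
Define meromorphic functions by $F_0\coloneqq1$ and
\[
F_i(x)\coloneqq J_o(f_iF_{i-1})(x)-J_o(f_iF_{i-1})(x_i),
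\]
and set $L_{X,Y}(w;s)\coloneqq F_k(x_{\mathrm{end}})$.
For the standard chain, we write $L_{X,Y}(w)$.
\end{definition}
Removable singularities are filled in before any evaluation, and all the values involved are then finite (Lemma~\ref{lem:agree}).
Thus $L_{X,Y}(w)$ discretizes the iterated integral from $X$ to $Y$ along a path through $o$.
In Definition~\ref{def:reg}, we extend it to all words by replacing evaluation at a pole with a normalized residue.
Our main result is the following.
\begin{theorem}\label{thm:main}
Let $A,B,C,D\in\bbC^\times$ be distinct modulo $q^{\bbZ}$.
For all distinct $X,Y\in\{A,B,C,D\}$ and every word $w$, we have
\[
L_{X,Y}(w)=L_{\sigma(Y),\sigma(X)}(\tau(w)).
\]
If $w$ is $(A,D)$-admissible, then $L_{A,D}(w)\to L_q(w)$ as $A\to q^ND$.
\end{theorem}
In particular, Seki's theorem follows.
For admissible words, the case $(X,Y)=(A,D)$ could conversely be reached from his theorem by Ismail's argument~\cite{Ismail}, since the points $q^ND$ accumulate at $0$.
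The non-admissible words and the eight pairs with $Y\neq\sigma(X)$ have no counterpart in \cite{Hirose,Seki}.
A generic four-punctured line has three nontrivial automorphisms, and only one of them interchanges the endpoints of a given path.
After renaming the punctures, these eight pairs give $q$-analogues of the invariance under the other two.

Here are two examples of length one.
With $\psi(x)\coloneqq\sum_{m\geq0}xq^m/(xq^m-1)$, we have
\begin{align*}
L_{B,A}(CD)=L_{D,C}(AB)&=\psi(A/C)+\psi(q^2B/D)-\psi(qA/D)-\psi(qB/C),\\
L_{A,D}(AB)=L_{A,D}(CD)&=\psi(q^{-1}D/A)+\psi(qA/D)-\psi(q^{-1}D/B)-\psi(A/C).
\end{align*}
The words in the second line are not admissible, and their values have poles at $A=q^ND$.

There is also an elliptic version.
By the substitution $x\mapsto AD/x$ of \cite[Section~4.1]{Hirose}, Seki's theorem says that \eqref{eq:Hirose} is unchanged when $B$ and $C$ are multiplied by $A_0D_0/(qB_0C_0)$.
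It is this form of the duality, a symmetry in the parameters, that we lift.
In Definition~\ref{def:ell}, we introduce nonterminating iterated $q$-integrals $L^{\mathrm{ell}}_{X,Y}(w;A,B,C,D)$ whose integrands are elliptic functions with nome $p$.
Their shift rule treats the four punctures alike.
\begin{theorem}\label{thm:ell}
Let $0<|p|<1$, let $p,q,A,B,C,D$ be multiplicatively independent, and let $t^2ABCD=pq$.
For all distinct $X,Y\in\{A,B,C,D\}$ and every word $w$, we have
\[
L^{\mathrm{ell}}_{X,Y}(w;A,B,C,D)=L^{\mathrm{ell}}_{X,Y}(w;tA,tB,tC,tD).
\]
\end{theorem}
Seki's proof uses the connected sum method of Seki and Yamamoto~\cite{SekiYamamoto}.
Our proof of Theorem~\ref{thm:main} is independent of it.
Because of the rule \eqref{eq:shift}, the functions $F_i$, multiplied by certain infinite products, solve a system $P(x)y(x)=Q(x)y(qx)$ in which $P$ and $Q$ are quadratic matrix polynomials with proportional extreme coefficients.
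This explains the shifts that Hirose found by experiment.
In Section~\ref{sec:system}, we prove two identities for any such system, triangular or not.
The first comes from a discrete Wronskian and handles $Y=\sigma(X)$.
The second handles $Y\neq\sigma(X)$; it uses a $q$-Euler transformation of the kind that underlies the $q$-middle convolution of Sakai and Yamaguchi~\cite{SakaiYamaguchi}.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:integrals}.

For Theorem~\ref{thm:ell}, proved in Section~\ref{sec:ell}, we return to the idea of a connector.
We use the kernel of the elliptic beta integral~\cite{Spiridonov}.
The associated integral operator and its intertwining property are known from the work of Spiridonov~\cite{SpiridonovBailey}, Rains~\cite{Rains}, and Derkachov and Spiridonov~\cite{DS}.
We show that this operator carries one iterated integral to the other and preserves regularized values.

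\section{The difference system}\label{sec:system}
We write $(a_1,\ldots,a_r)_\infty\coloneqq\prod_{\nu=1}^r\prod_{m\geq0}(1-a_\nu q^m)$ and $\theta(x)\coloneqq(x,q/x)_\infty$, so that $\theta(qx)=-\theta(x)/x$.
Let $\kappa\in\bbC^\times$, and let
\begin{equation}\label{eq:PQ}
P(x)=P_0+P_1x+P_2x^2,\qquad Q(x)=P_0+Q_1x+\kappa P_2x^2
\end{equation}
be square matrix polynomials with $P_0$ and $P_2$ invertible.
A \emph{solution} of $(P,Q)$ is a column vector $y(x)$, holomorphic at $0$, with
\[
P(x)y(x)=Q(x)y(qx).
\]
It extends meromorphically to $\bbC$, with poles only at points $uq^{-m}$, where $\det P(u)=0$ and $m\geq0$.
The \emph{dual system} is
\[
P^*(x)\coloneqq P_2^\tr+P_1^\tr x+P_0^\tr x^2,\qquad Q^*(x)\coloneqq P_2^\tr+Q_1^\tr x+\kappa P_0^\tr x^2.
\]
\begin{proposition}\label{prop:residue}
Let $y$ and $y^*$ be solutions of $(P,Q)$ and $(P^*,Q^*)$, and put $v(x)\coloneqq y^*(1/x)^\tr$.
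Let $S\subset\bbC^\times$ be a finite set containing all common poles of $y$ and $v$.
If $Py$ and $vP$ are holomorphic at every point of $S$, then
\[
\sum_{u\in S}\Res_{x=u}v(x)P(x)y(x)\frac{\dd x}{x^2}=0.
\]
\end{proposition}
\begin{proof}
Write $y(x)=\sum_{j\geq0}c_jx^j$ and $v(x)=\sum_{j\geq0}c_j^*x^{-j}$, with $c_{-1}=0$ and $c^*_{-1}=0$.
For $j\geq0$, the two systems give
\begin{align*}
(1-q^{j+1})P_0c_{j+1}+(P_1-q^jQ_1)c_j+(1-\kappa q^{j-1})P_2c_{j-1}&=0,\\
(1-q^{j+1})c^*_{j+1}P_2+c^*_j(P_1-q^jQ_1)+(1-\kappa q^{j-1})c^*_{j-1}P_0&=0.
\end{align*}
Hence $W_j\coloneqq c_j^*P_0c_{j+1}-c^*_{j+1}P_2c_j$ satisfies $(1-q^{j+1})W_j=(1-\kappa q^{j-1})W_{j-1}$.
Since $W_{-1}=0$, every $W_j$ vanishes.

Choose $\rho_0>1$ such that $c_j$ and $c_j^*$ are $O(\rho_0^j)$.
Choose $\rho>\rho_0$ such that $y$ and $y^*$ have no poles of modulus $\rho$.
The residue theorem gives
\[
c_j=-\sum_{0<|u|<\rho}\Res_{x=u}y(x)x^{-j}\frac{\dd x}{x}+O(\rho^{-j}),\qquad
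c_j^*=\sum_{1/\rho<|u'|<\infty}\Res_{z=u'}v(z)z^{j}\frac{\dd z}{z}+O(\rho^{-j}).
\]
Substituting in $W_j=0$, we see that the finite sum
\[
\sum_{u,u'}\Res_{x=u}\Res_{z=u'}v(z)\Bigl(P_2-\frac{P_0}{xz}\Bigr)y(x)\Bigl(\frac zx\Bigr)^j\dd z\,\frac{\dd x}{x}
\]
tends to $0$ as $j\to\infty$.
Its $(u,u')$ term is $(u'/u)^j$ times a polynomial in $j$.
If an exponential polynomial tends to $0$, its part with base $1$ vanishes identically.
Therefore the terms with $u=u'\in S$ add up to $0$ for every $j$, and we take $j=0$.

We have
\[
P_2-\frac{P_0}{xz}=\frac{P(x)/x-P(z)/z}{x-z}.
\]
Compute the residues at $u$ on two small circles, with the $z$-circle inside the $x$-circle.
The term containing $v(z)P(z)$ is holomorphic in $z$ and contributes nothing.
In the term containing $P(x)y(x)$, we integrate over $x$ by Cauchy's formula and obtain $\Res_{z=u}v(z)P(z)y(z)\,\dd z/z^2$.
\end{proof}
Next put $\lambda\coloneqq\kappa/q$ and $\tilde Q(x)\coloneqq Q(x/\lambda)$.
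The pair $(P,\tilde Q)$ again has the form \eqref{eq:PQ}, with $(Q_1,\lambda)$ replaced by $(Q_1/\lambda,1/\lambda)$.
To allow for multiple poles, we work over a finite-dimensional commutative $\bbC$-algebra $R$.
Let $a,b\in R^\times$.
Row vectors $\eta_m$ over $R$ form a \emph{left sequence at $a$}, and column vectors $\xi_m$ form a \emph{right sequence at $b$}, if
\[
\eta_mP(aq^m)=\eta_{m-1}Q(aq^{m-1}),\qquad Q(bq^m)\xi_m=P(bq^m)\xi_{m-1}\qquad(m\geq0),
\]
where $\eta_{-1}=0$ and $\xi_{-1}=0$.
Since $P(x)$ and $Q(x)$ are both $P_0+O(x)$, such sequences have limits $\eta_\infty$ and $\xi_\infty$.
\begin{proposition}\label{prop:theta}
Given such sequences for $(P,Q)$, define $\tilde\eta_m$ and $\tilde\xi_m$ by
\begin{equation}\label{eq:Euler}
\sum_{m\geq0}\tilde\eta_mt^m=\frac{(t/\lambda)_\infty}{(t)_\infty}\sum_{m\geq0}\eta_m(t/\lambda)^m,\qquad
\sum_{m\geq0}\tilde\xi_mt^m=\frac{(\lambda t)_\infty}{(t)_\infty}\sum_{m\geq0}\xi_m(\lambda t)^m.
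\end{equation}
Then they form a left sequence at $a$ and a right sequence at $\lambda b$ for $(P,\tilde Q)$, and
\[
\theta\Bigl(\frac{a}{\lambda b}\Bigr)\,\eta_\infty P_0\xi_\infty=\theta\Bigl(\frac ab\Bigr)\,\tilde\eta_\infty P_0\tilde\xi_\infty.
\]
\end{proposition}
\begin{proof}
Put $\cE(t)\coloneqq(t)_\infty\sum_m\eta_mt^m$ and $\cH(t)\coloneqq(t)_\infty\sum_m\xi_mt^m$.
Multiply the recurrences by $(qt)_\infty t^m$ and sum over $m$.
This shows that they are equivalent to
\begin{align}
\cE(t)P_0+a\,\cE(qt)(P_1-tQ_1)+a^2(1-qt)(1-q\lambda t)\cE(q^2t)P_2&=0,\label{eq:E}\\
P_0\cH(t)+b\,(Q_1-qtP_1)\cH(qt)+qb^2(1-qt)(\lambda-qt)P_2\cH(q^2t)&=0.\label{eq:H}
\end{align}
The series $\cE(t/\lambda)$ and $\cH(\lambda t)$ satisfy the same equations with $(Q_1,\lambda,b)$ replaced by $(Q_1/\lambda,1/\lambda,\lambda b)$.
This proves the first assertion.
The equations also extend $\cE$ and $\cH$ from $|t|<1$ to entire functions, and Abel's limit theorem gives
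\[
\cE(1)=(q)_\infty\eta_\infty,\quad\cH(1)=(q)_\infty\xi_\infty,\quad\cE(1/\lambda)=(q)_\infty\tilde\eta_\infty,\quad\cH(\lambda)=(q)_\infty\tilde\xi_\infty.
\]
Consider the holomorphic function on $\bbC^\times$ given by
\[
\Theta(t)\coloneqq\cE(t)P_0\cH(1/t)+\frac{qab}{t}(1-t)(1-\lambda t)\,\cE(qt)P_2\cH(q/t).
\]
Multiply \eqref{eq:E} on the right by $(b/t)\cH(1/t)$.
Multiply \eqref{eq:H}, taken at $1/(qt)$, on the left by $a\,\cE(qt)$.
When we add the results, the middle terms cancel and we obtain $(b/t)\Theta(t)+a\,\Theta(qt)=0$.
Comparing Laurent coefficients and using Jacobi's triple product identity, we find that $\Theta(t)=\mu\,\theta(at/b)$ for some $\mu\in R$.
Evaluation at $t=1$ and $t=1/\lambda$ gives
\[
(q)_\infty^2\,\eta_\infty P_0\xi_\infty=\mu\,\theta(a/b),\qquad(q)_\infty^2\,\tilde\eta_\infty P_0\tilde\xi_\infty=\mu\,\theta(a/(\lambda b)),
\]
and the second assertion follows.
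\end{proof}

\section{The iterated $q$-integrals}\label{sec:integrals}
In this section, we define $L_{X,Y}(w;s)$ for all words and prove Theorem~\ref{thm:main}.
Fix a word $w$ of length $k$ and a chain $s$ for it.
By \eqref{eq:shift}, the number $\kappa\coloneqq A_iD_i/(B_iC_i)$ is independent of $i$.
As before, $\lambda=\kappa/q$.

Let $\bar w$ be obtained from $w$ by interchanging $A$ with $B$ and $C$ with $D$.
Let $w^\vee$ be $w$ read backwards, so that each $UV$ also becomes $VU$.
It follows from \eqref{eq:shift} that the following are chains for the indicated words:
\begin{align*}
s^*_{k-i}&\coloneqq\Bigl(\frac1{D_i},\frac1{\kappa C_i},\frac1{\kappa B_i},\frac1{A_i}\Bigr)=\frac{s_i}{A_iD_i}&&\text{for }\tau(w),\\
\tilde s_i&\coloneqq(A_i,\lambda B_i,\lambda C_i,D_i)&&\text{for }w,\\
\bar s_i&\coloneqq\Bigl(\frac{q^i}{B_i},\frac{q^i}{A_i},\frac{q^i}{D_i},\frac{q^i}{C_i}\Bigr)&&\text{for }\bar w,\\
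s^\vee_{k-i}&\coloneqq\Bigl(\frac1{A_i},\frac1{qB_i},\frac1{qC_i},\frac1{D_i}\Bigr)&&\text{for }w^\vee.
\end{align*}
Put $\alpha_i(x)\coloneqq(1-x/A_i)(1-x/D_i)$ and $\beta_i(x)\coloneqq(1-x/B_i)(1-x/C_i)$, and set
\[
G_i(x)\coloneqq\frac{(x/B_i,x/C_i)_\infty}{(x/A_i,x/D_i)_\infty},\qquad G_i^+(x)\coloneqq\alpha_i(x)G_i(x)=\beta_i(x)G_i(qx).
\]
If the $i$th letter is $UV$, put $\epsilon_i\coloneqq1/V_i-1/U_i$.
We index vectors and matrices by $0,\ldots,k$, and write $e_0,\ldots,e_k$ for the standard basis.
The \emph{system of $s$} is the pair $(P,Q)$ in which $Q=\operatorname{diag}(\beta_i)$, and $P$ is lower bidiagonal with diagonal entries $\alpha_i$ and subdiagonal entries $-x$.
It has the form \eqref{eq:PQ} with $P_0=1$, and its equations are
\begin{equation}\label{eq:system}
\alpha_i(x)y_i(x)=\beta_i(x)y_i(qx)+xy_{i-1}(x)\qquad(y_{-1}=0).
\end{equation}
\begin{lemma}\label{lem:gauge}
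Let $c\in\bbC^\times$.
The substitution $y_i=c\,G_iF_i/(\epsilon_1\cdots\epsilon_i)$ turns \eqref{eq:system} into
\begin{equation}\label{eq:F}
F_0(x)=F_0(qx),\qquad F_i(x)-F_i(qx)=f_i(x)F_{i-1}(x)\quad(1\leq i\leq k).
\end{equation}
\end{lemma}
\begin{proof}
If the $i$th letter is $UV$, then \eqref{eq:shift} gives $G_i^+/G_{i-1}=(1-x/U_i)(1-x/V_i)=\epsilon_ix/f_i$.
\end{proof}
\begin{lemma}\label{lem:solution}
There is a unique solution $y$ of $(P,Q)$ such that $y$ is holomorphic at $A_0q^m$ for all $m\geq1$ and $y(x)-xP(x)^{-1}e_0$ is holomorphic at $A_0$.
Its poles lie in $A_0q^{\bbZ_{\leq0}}\cup D_kq^{\bbZ_{\leq0}}$, and $y_0=A_0G_0/G_0^+(A_0)$.
\end{lemma}
\begin{proof}
Suppose that $y_0,\ldots,y_{i-1}$ have been found.
By Lemma~\ref{lem:gauge}, the $i$th equation has solutions $y_i$ holomorphic at $0$, and they differ by multiples of $G_i$.
Each of them is holomorphic at $A_0q^m$ for large $m$.
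For $m\geq1$, \eqref{eq:system} shows that holomorphy passes from $A_0q^{m+1}$ to $A_0q^m$, except that a simple pole may appear when $A_0q^m=A_i$.
For $m=0$, the same conclusion holds for the $i$th component of $u\coloneqq y-xP^{-1}e_0$, because
\[
\alpha_i(x)u_i(x)=\beta_i(x)y_i(qx)+xu_{i-1}(x)-\delta_{i,0}\,x.
\]
Since $A_i\in A_0q^{\bbZ_{\geq0}}$, there is exactly one residue to cancel.
As $G_i$ has a simple pole at $A_i$ and none in $A_iq^{\bbZ_{>0}}$, this determines $y_i$ uniquely.
For $i=0$ we get the stated formula.
The remaining poles lie in the sets $D_iq^{\bbZ_{\leq0}}\subset D_kq^{\bbZ_{\leq0}}$.
\end{proof}
Let $M(x)$ be the lower bidiagonal matrix with diagonal entries $1$ and $(i,i-1)$ entries $-f_i(x)$.
Then $\cF(x)\coloneqq M(x)^{-1}M(qx)^{-1}M(q^2x)^{-1}\cdots$ is a fundamental matrix of \eqref{eq:F}.
Let $I_{ij}(x,z)$ be the $(i,j)$ entry of $\cF(z)\cF(qx)^{-1}$.
Explicitly,
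\begin{equation}\label{eq:I}
I_{k0}(x,z)=\sum_{r=0}^k(-1)^r\sum_{0<m_1<\cdots<m_r}\ \prod_{i=1}^rf_i(xq^{m_i})\sum_{m_{r+1}\geq\cdots\geq m_k\geq0}\ \prod_{i=r+1}^kf_i(zq^{m_i}).
\end{equation}
\begin{definition}[The regularized integral]\label{def:reg}
Write the solution of Lemma~\ref{lem:solution} as in Lemma~\ref{lem:gauge} with $c=A_0/G_0^+(A_0)$, so that $F_0=1$.
Put
\[
\omega\coloneqq\frac{G_k(z)}{G_0^+(x)\,\theta(z/x)}\,\frac{\dd z}{z}\,\frac{\dd x}{x}.
\]
For every word $w$, we define
\begin{gather*}
L_{A,D}(w;s)\coloneqq\frac{\Res_{x=D_k}F_kG_k\,\dd x/x}{\Res_{x=D_k}G_k\,\dd x/x},\qquad
L_{B,A}(w;s)\coloneqq\frac{\Res_{x=B_0}\Res_{z=A_k}I_{k0}\,\omega}{\Res_{x=B_0}\Res_{z=A_k}\omega},\\
L_{B,C}(w;s)\coloneqq L_{A,D}(\bar w;\bar s),\qquad L_{A,B}(w;s)\coloneqq L_{B,A}(w^\vee;s^\vee).
\end{gather*}
The other eight pairs are obtained by interchanging the names $A,D$, the names $B,C$, or both.
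\end{definition}
These values do not change when $s$ is multiplied by a constant.
For the normalization in Lemma~\ref{lem:solution}, this is because $c\,G_i/(\epsilon_1\cdots\epsilon_i)$ and the $i$th component $x^{i+1}/(\alpha_0\cdots\alpha_i)$ of $xP^{-1}e_0$ are both homogeneous of degree $i+1$ in $(x,s)$.
\begin{lemma}\label{lem:agree}
If $w$ is $(X,Y)$-admissible, then Definition~\ref{def:L} makes sense and agrees with Definition~\ref{def:reg}.
\end{lemma}
\begin{proof}
In each case it suffices to exhibit a solution of \eqref{eq:F} that is holomorphic at $o$ and satisfies $F_0=1$ and $F_i(x_i)=0$ for $i\geq1$, and to identify $F_k(x_{\mathrm{end}})$.

For $(A,D)$, take the $F_i$ of Definition~\ref{def:reg}.
Admissibility gives $A_i\in A_0q^{\bbZ_{>0}}$ for $i\geq1$.
Thus $G_i$ has a pole at $qA_0$ while $y_i$ does not, so $F_i(qA_0)=0$.
No $f_i$ has a pole in $D_kq^{\bbZ_{\geq0}}$.
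Hence $F_k$ is holomorphic at $D_k$, and the quotient of residues is $F_k(D_k)$.

For $(B,C)$, let $\bar f_i$ and $\bar F_i$ belong to $L_{A,D}(\bar w;\bar s)$.
Since $\bar f_i(x)=-f_i(q^i/x)$, the functions $F_i(x)=\bar F_i(q^{i+1}/x)$ solve \eqref{eq:F}.
They satisfy $F_i(q^iB_0)=0$ and $F_k(qC_k)=L_{A,D}(\bar w;\bar s)$.

For $(B,A)$, no $f_i$ has a pole in $A_kq^{\bbZ_{\geq0}}$, and $f_i$ has no pole at $B_0q^m$ for $m\geq i$.
Hence $\cF$ is holomorphic at $A_k$, and its $i$th row is holomorphic at $q^iB_0$.
The $0$th column of $\cF(qx)^{-1}$, which appears in \eqref{eq:I}, is holomorphic at $B_0$, since $m_i\geq i$ there.
Thus the quotient of residues is $I_{k0}(B_0,A_k)$.
Take $F_i(z)=I_{i0}(B_0,z)$.
For $i\geq1$, the matrix $\cF(q^ix)\cF(qx)^{-1}=M(q^{i-1}x)\cdots M(qx)$ is a product of $i-1$ bidiagonal matrices, so $I_{i0}(x,q^ix)=0$.
Letting $x\to B_0$ gives $F_i(q^iB_0)=0$.

Finally, keep $w$ as in the last case and consider $(w^\vee,s^\vee)$ with endpoints $(A,B)$.
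This covers the remaining case because $\vee$ is an involution.
We have $f_j^\vee(x)=f_{k+1-j}(1/x)$.
Since $\cF(x)^{-1}=\cF(qx)^{-1}M(x)$, the functions $F_j^\vee(x)=I_{k,k-j}(1/x,A_k)$ solve \eqref{eq:F} for $(w^\vee,s^\vee)$.
They vanish at $q/A_k$ for $j\geq1$, and $F_k^\vee(1/B_0)=I_{k0}(B_0,A_k)$.
\end{proof}
\begin{proposition}\label{prop:opposite}
For every word $w$, we have $L_{A,D}(w;s)=L_{A,D}(\tau(w);s^*)$.
\end{proposition}
\begin{proof}
Let $(P',Q')$ be the system of $s^*$.
Let $y$ and $y'$ be the solutions given by Lemma~\ref{lem:solution} for $s$ and $s^*$.
Put $\Lambda(s)\coloneqq\Res_{x=D_k}y_k\,\dd x/x$, and define $\Lambda(s^*)$ in the same way from $y'$.

Let $\mu_i\coloneqq\prod_{l=i}^kA_lD_l$, with $\mu_{k+1}=1$.
Define matrices $T,T'$ by $(Tu)_i=\mu_iu_{k-i}$ and $(T'u)_i=\mu_{i+1}u_{k-i}$.
The $i$th diagonal entries of $P^*$ and $Q^*$ are the $(k-i)$th diagonal entries of $P'$ and $Q'$ divided by $A_iD_i$, and $P^*$ has superdiagonal entries $-x$.
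Hence $P^*T=T'P'$ and $Q^*T=T'Q'$, so $y^*\coloneqq Ty'$ solves the dual system.

Put $v(x)=y^*(1/x)^\tr$.
Since $T'e_0=e_k$, the vector $v(x)-xe_k^\tr P(x)^{-1}$ is holomorphic at $D_k$.
The poles of $v$ lie in $A_0q^{\bbZ_{\geq0}}\cup D_kq^{\bbZ_{\geq0}}$, so $S=\{A_0,D_k\}$ contains all common poles of $y$ and $v$.
By the two difference systems and the location of the poles, $Py$ and $vP$ are holomorphic on $S$.
The residue in Proposition~\ref{prop:residue} at $D_k$ is therefore $\Lambda(s)$.
The one at $A_0$ is $\Res_{x=A_0}v(x)e_0\,\dd x/x=-\mu_0\Lambda(s^*)$.
Thus
\[
\Lambda(s)=\mu_0\Lambda(s^*).
\]

By definition, $\Lambda(s)=\gamma(s)L_{A,D}(w;s)$, where
\[
\gamma(s)\coloneqq-\frac{A_0}{\epsilon_1\cdots\epsilon_k}\cdot\frac{(qA_0/D_0,D_k/B_k,D_k/C_k)_\infty}{(A_0/B_0,A_0/C_0,D_k/A_k)_\infty}\neq0.
\]
It remains to show that $\gamma(s)=\mu_0\gamma(s^*)$.
If the $i$th letter is $UV$, put $\epsilon_i'\coloneqq1/\sigma(U)_{i-1}-1/\sigma(V)_{i-1}$.
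Then the number $\epsilon_{k+1-i}$ attached to $s^*$ is $A_{i-1}D_{i-1}\epsilon_i'$.
Since $s^*_{k-i}$ is proportional to $s_i$, we obtain
\[
\frac{\gamma(s)}{\gamma(s^*)}=\mu_0\prod_{i=1}^k\frac{\Delta_{i-1}\epsilon_i'}{\Delta_i\epsilon_i},\qquad
\Delta_i\coloneqq\frac{A_i\,\theta(D_i/A_i)}{(A_i/B_i,A_i/C_i,D_i/B_i,D_i/C_i)_\infty}.
\]
Each factor of the product equals $1$, as the following table shows; here $s_{i-1}=(a,b,c,d)$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
\text{letter}&s_i&\Delta_i/\Delta_{i-1}&\epsilon_i&\epsilon_i'\\ \hline
AD&(a,b,c,d)&1&\frac1d-\frac1a&\frac1d-\frac1a\\
BC&(qa,qb,qc,qd)&q&\frac1{qc}-\frac1{qb}&\frac1c-\frac1b\\
AB&(a,qb,c,qd)&-\frac ad\cdot\frac{1-d/c}{1-a/(qb)}&\frac1{qb}-\frac1a&\frac1d-\frac1c\\
BD&(qa,qb,c,d)&-\frac da\cdot\frac{1-a/c}{1-d/(qb)}&\frac1d-\frac1{qb}&\frac1c-\frac1a
\end{array}
\]
The letters $AC$ and $CD$ follow by interchanging $B$ and $C$.
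Replacing $UV$ by $VU$ changes the signs of both $\epsilon_i$ and $\epsilon_i'$.
\end{proof}
\begin{proposition}\label{prop:adjacent}
For every word $w$, we have $L_{B,A}(w;s)=L_{B,A}(w;\tilde s)$.
\end{proposition}
\begin{proof}
The system of $\tilde s$ is $(P,\tilde Q)$.
Consider the rational vectors
\begin{align*}
\ell_m(z)&\coloneqq e_k^\tr P(z)^{-1}Q(z)P(qz)^{-1}\cdots Q(q^{m-1}z)P(q^mz)^{-1},\\
r_m(x)&\coloneqq Q(q^mx)^{-1}P(q^mx)\cdots Q(qx)^{-1}P(qx)Q(x)^{-1}e_0.
\end{align*}
By Lemma~\ref{lem:gauge},
\[
K(x,z)\coloneqq\lim_{m\to\infty}\ell_m(z)r_m(x)=\frac{G_k(z)\,I_{k0}(x,z)}{\epsilon_1\cdots\epsilon_k\,G_0^+(x)}.
\]
Define $\tilde\ell_m,\tilde r_m,\tilde K$ in the same way from $(P,\tilde Q)$.
The poles of $\ell_m(z)$ and $\tilde\ell_m(z)$ at $A_k$, and of $r_m(x)$ and $\tilde r_m(\lambda x)$ at $B_0$, have order at most $k+1$.
Let
\[
R\coloneqq\bbC[x,z]/\bigl((x-B_0)^{k+1},(z-A_k)^{k+1}\bigr),
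\]
and let $a,b\in R^\times$ be the classes of $z,x$.
Let $\eta_m$ and $\xi_m$ be the classes of $(z-A_k)^{k+1}\ell_m(z)$ and $(x-B_0)^{k+1}r_m(x)$.
They form a left sequence at $a$ and a right sequence at $b$.
Similarly, the classes $\eta'_m$ and $\xi'_m$ of $(z-A_k)^{k+1}\tilde\ell_m(z)$ and $(x-B_0)^{k+1}\tilde r_m(\lambda x)$ form such sequences at $a$ and $\lambda b$ for $(P,\tilde Q)$.

We claim that $\eta'_m$ and $\xi'_m$ are the transforms \eqref{eq:Euler}.
We have $\tilde\eta_0=\eta_0=\eta_0'$, and $P(aq^m)$ is invertible for $m\geq1$.
Hence $\tilde\eta_m=\eta'_m$.
We prove $\tilde\xi_m=\xi'_m$ by induction on $m$, comparing the $i$th components.
For $i>m$, both vanish, because $P$ is bidiagonal and $Q$ is diagonal.
For $i=m$, the component of $r_m(x)$ is
\[
\frac1{\beta_0(x)}\prod_{j=1}^m\frac{-q^jx}{\beta_j(q^jx)}.
\]
The component of $\xi'_m$ is therefore $\lambda^m$ times that of $\xi_m$, and by \eqref{eq:Euler} so is the component of $\tilde\xi_m$.
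For $i<m$, we have $\beta_i(bq^m)\in R^\times$, so the recurrence determines the $i$th component from the preceding vector.
This proves the claim.

Proposition~\ref{prop:theta} now shows that the Laurent expansion of
\[
\frac{K(x,z)}{\theta(z/x)}-\frac{\tilde K(\lambda x,z)}{\theta(z/(\lambda x))}
\]
at $(B_0,A_k)$ has no term in which both exponents are negative.
Taking the double residue against $\dd z\,\dd x/(zx)$, we obtain
\[
\gamma'(s)L_{B,A}(w;s)=\gamma'(\tilde s)L_{B,A}(w;\tilde s),\qquad\gamma'(s)\coloneqq\frac{\Res_{x=B_0}\Res_{z=A_k}\omega}{\epsilon_1\cdots\epsilon_k}\neq0.
\]
It remains to show that $\gamma'(s)=\gamma'(\tilde s)$.
We have
\[
\gamma'(s)=\frac{(A_0/C_0,qB_0/D_0)_\infty}{(q,q,A_0/D_0,B_0/C_0)_\infty}\prod_{i=1}^k\frac{\nu_i}{\epsilon_i\nu_{i-1}},\qquad
\nu_i\coloneqq\frac{(A_i/B_i,A_i/C_i)_\infty}{(A_i/D_i)_\infty\,\theta(A_i/B_0)},
\]
and
\[
\frac{\nu_i}{\epsilon_i\nu_{i-1}}=
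\begin{dcases}
\frac{A_iD_i}{A_i-D_i}&\text{for the letters }AB,AC,AD,\\
\frac{A_iB_iC_i}{qB_0(C_i-B_i)}&\text{for }BC,\\
\frac{A_iB_i}{qB_0}\cdot\frac{1-A_i/(qD_i)}{(1-A_i/(qC_i))(1-B_i/D_i)}&\text{for }BD.
\end{dcases}
\]
For $CD$, interchange $B_i$ and $C_i$ in the last expression; the other six letters give the opposite signs.
Passing to $\tilde s$ fixes $A_i$, $D_i$, $B_i/B_0$, and $C_i/B_0$.
It interchanges $A_i/(qC_i)$ with $B_i/D_i$, and $A_i/(qB_i)$ with $C_i/D_i$.
Hence every factor of $\gamma'(s)$ is unchanged.
\end{proof}
\begin{lemma}[The terminating case]\label{lem:terminating}
Let $w$ be $(A,D)$-admissible, and let $B,C,D$ be distinct modulo $q^\bbZ$.
For every integer $N\geq0$, the function $A\mapsto L_{A,D}(w)$ is holomorphic at $q^ND$, with value $L_q(w)$.
\end{lemma}
\begin{proof}
Choose an open set $\Omega$ with $q\Omega\subset\Omega$ that contains $0$ and $D$ but none of the poles $B_i,C_i,D_i$ of the $f_i$.
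This is possible by admissibility.
Let $A$ vary in a small disc in $\Omega$ around $q^ND$.
We show by induction on $i\geq1$ that $F_i$ is holomorphic in $(x,A)$ for $x\in\Omega$, and vanishes at $x=qA,q^2A,\ldots,A_i$.

The function $f_i$ has a pole in $\Omega$ only if $A$ occurs in the $i$th letter.
In that case $i\geq2$, and the pole is $A_i=A_{i-1}$, where $F_{i-1}$ vanishes.
Hence $f_iF_{i-1}$ and $F_i$ are holomorphic.
Moreover, $f_iF_{i-1}$ vanishes at $qA,\ldots,A_i/q$, a list that may be empty.
Together with $F_i(qA)=0$ and \eqref{eq:F}, this completes the induction.

At $A=q^ND$, summing \eqref{eq:F} gives $F_i(Aq^{-n})=\sum_{m=0}^nf_i(Aq^{-m})F_{i-1}(Aq^{-m})$ for $0\leq n\leq N$.
Thus $F_k(D)=L_q(w)$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove that, for every chain $s$,
\begin{equation}\label{eq:chain_duality}
L_{X,Y}(w;s)=L_{\sigma(Y),\sigma(X)}(\tau(w);s^*).
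\end{equation}
By renaming, it suffices to treat four pairs.
The pair $(A,D)$ is Proposition~\ref{prop:opposite}.
The pair $(B,C)$ follows from it, because $\overline{\tau(w)}=\tau(\bar w)$ and $\overline{s^*}=\kappa q^k(\bar s)^*$.

For the pair $(B,A)$, note that $\tau(w)^\vee$ is obtained by applying $\sigma$ to every symbol of $w$, and that $(s^*)^\vee_i=(D_i,\lambda C_i,\lambda B_i,A_i)$.
Renaming by $\sigma$ and using Proposition~\ref{prop:adjacent}, we get
\[
L_{D,C}(\tau(w);s^*)=L_{C,D}(\tau(w)^\vee;(s^*)^\vee)=L_{B,A}(w;\tilde s)=L_{B,A}(w;s).
\]
The pair $(D,C)$ is the same identity read backwards, since $s^{**}=s$.

Now let $s$ be the standard chain for $w$.
The initial term of $A_0D_k\,s^*$ is
\[
q^{-\#_{\hat A}(w)}s_k=\bigl(A,\ Bq^{\#_{AB}(w)},\ Cq^{\#_{AC}(w)},\ Dq^{-\#_{\hat A}(w)}\bigr),
\]
so $A_0D_k\,s^*$ is the standard chain for $\tau(w)$.
This proves the duality.
The last assertion is Lemma~\ref{lem:terminating}.
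\end{proof}
\begin{remark}
Because non-admissible words are included, the duality extends to composite paths.
Let $X^0,\ldots,X^r$ be punctures with $X^{j-1}\neq X^j$.
Following the path composition formula, define the integral along this sequence as $\sum_{w=w_1\cdots w_r}\prod_jL_{X^{j-1},X^j}(w_j;s|_{w_j})$.
The map $s\mapsto s^*$ commutes with restriction to subwords.
By \eqref{eq:chain_duality}, this sum equals the one for $(\tau(w),s^*)$ along $\sigma(X^r),\ldots,\sigma(X^0)$.
\end{remark}
\begin{remark}
A fifth puncture $E$ cannot be added, even in length one.
Let $A=q^ND$ with $N\geq2$, and multiply the poles by any integral powers of $q$.
As a function of $E$, the sum \eqref{eq:Hirose} attached to $\omega_{B,E}$ has poles only in $Aq^\bbZ$.
The sum attached to the dual form $\omega_{\sigma(E),C}$ has $N+1\geq3$ poles in $\sigma(Aq^\bbZ)$.
For generic $B$ and $C$, these two sets meet only in $A$ and $D$.
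\end{remark}

\section{The elliptic connector}\label{sec:ell}
Fix $p,A,B,C,D,t$ as in Theorem~\ref{thm:ell}, and a square root $h$ of $q$.
Put
\[
\vartheta(x)\coloneqq\prod_{m\geq0}(1-p^mx)(1-p^{m+1}/x),\qquad\Gamma(x)\coloneqq\prod_{m,n\geq0}\frac{1-p^{m+1}q^{n+1}/x}{1-p^mq^nx}.
\]
Several arguments, and exponents $\pm$, denote products; for example, $\Gamma(tx^\pm z^\pm)$ has four factors.
We use the standard identities
\[
\vartheta(px)=\vartheta(1/x)=-\vartheta(x)/x,\qquad\Gamma(qx)=\vartheta(x)\Gamma(x),\qquad1/\Gamma(z^{\pm2})=\vartheta(z^2)\theta(z^{-2}).
\]
In this section, $Z$ runs over $A,B,C,D$, and $Z_i$, $f_i$, $F_i$ have new meanings.
Fix a word $w$ of length $k$.
Put $Z_0\coloneqq Z$.
Put $Z_i\coloneqq hZ_{i-1}$ if $Z$ occurs in the $i$th letter, and $Z_i\coloneqq Z_{i-1}/h$ otherwise.
Then $t^2\prod_ZZ_i=pq$ for every $i$.
If the $i$th letter is $UV$, set
\[
f_i(z)\coloneqq\frac{v\,\vartheta(uv,u/v,z^2)}{z\,\vartheta(uz^\pm,vz^\pm)},\qquad(u,v)=(U_{i-1},V_{i-1}).
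\]
Thus $f_i(pz)=f_i(z)=-f_i(1/z)$.
A tilde marks the objects attached to $(tA,tB,tC,tD)$.
These parameters are again multiplicatively independent together with $p$ and $q$.

Call a bounded set $\cP\subset\bbC^\times$ \emph{inner} if it accumulates only at $0$ and no product of two of its elements, equal or not, lies in $h^\bbZ$.
Then $\cP^\pm\coloneqq\cP\cup\cP^{-1}$ contains no full $q^\bbZ$-orbit.
Hence a meromorphic function on $\bbC^\times$ that is invariant under $z\mapsto qz$ and has its poles in $\cP^\pm$ is constant.
By multiplicative independence, the set
\[
\cP_i\coloneqq\{Z_ip^mq^n,\ p^{m+1}q^{n+1}/Z_i\mid m,n\geq0,\ Z\in\{A,B,C,D\}\}
\]
is inner.
Let $\mathcal M_i$ be the space of meromorphic functions $F$ on $\bbC^\times$ with $F(1/z)=F(z)$ and with poles in $\cP_i^\pm$.
\begin{lemma}\label{lem:ell_exist}
For $F_{i-1}\in\mathcal M_{i-1}$, there is $F_i\in\mathcal M_i$, unique up to an additive constant, such that
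\begin{equation}\label{eq:ellF}
F_i(hz)-F_i(z/h)=f_i(z)F_{i-1}(z).
\end{equation}
\end{lemma}
\begin{proof}
Uniqueness follows from the preceding paragraph.
The right-hand side is odd under $z\mapsto1/z$ and has its poles in $(h^{-1}\cP_i)^\pm$.
Take its Laurent decomposition along a contour that separates $h^{-1}\cP_i$ from its inverse.
By oddness, this has the form $g(z)-g(1/z)$, where $g$ is meromorphic on $\bbC$ with $g(0)=0$ and with poles in $h\cP_i^{-1}$.
We may take $F_i(z)=-J_0g(hz)-J_0g(h/z)$.
\end{proof}
\begin{definition}[The elliptic iterated $q$-integral]\label{def:ell}
The function $\Omega_i(z)\coloneqq\Gamma(z^2)^{-1}\prod_Z\Gamma(Z_iz^\pm)$ has a simple pole at each $Z_i$.
For a meromorphic function $F$, put
\[
\reg_{Z_i}F\coloneqq\frac{\Res_{z=Z_i}F\,\Omega_i\,\dd z/z}{\Res_{z=Z_i}\Omega_i\,\dd z/z};
\]
this is $F(Z_i)$ whenever the latter is finite.
Let $F_0\coloneqq1$, and let $F_i\in\mathcal M_i$ be the solution of \eqref{eq:ellF} with $\reg_{X_i}F_i=0$.
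We define
\[
L^{\mathrm{ell}}_{X,Y}(w;A,B,C,D)\coloneqq\reg_{Y_k}F_k.
\]
\end{definition}
We recall Spiridonov's elliptic beta integral~\cite{Spiridonov}.
Let $c\coloneqq\frac12\prod_{m\geq1}(1-p^m)(1-q^m)$, and let $\oint$ include the factor $1/(2\pi\sqrt{-1})$.
If $t_1\cdots t_6=pq$ and the contour winds once around $0$ and all points $t_jp^mq^n$ with $m,n\geq0$, but around none of their inverses, then
\begin{equation}\label{eq:beta}
c\oint\frac{\prod_{j=1}^6\Gamma(t_jz^\pm)}{\Gamma(z^{\pm2})}\frac{\dd z}{z}=\prod_{1\leq j<l\leq6}\Gamma(t_jt_l).
\end{equation}
\begin{definition}[The connector]
Let $\Pi_i$ be the product of $\Gamma(Z_iZ'_i)$ over the six pairs $\{Z,Z'\}$ of distinct symbols.
We define
\[
\scrC_i(x,z)\coloneqq\frac{c}{\Gamma(t^2)\,\Pi_i}\cdot\frac{\Gamma(tx^\pm z^\pm)}{\Gamma(z^{\pm2})}\prod_Z\frac{\Gamma(Z_iz^\pm)}{\Gamma(tZ_ix^\pm)},\qquad
\cT_iF(x)\coloneqq\oint\scrC_i(x,z)F(z)\frac{\dd z}{z}
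\]
for $F\in\mathcal M_i$.
The contour winds once around $0$ and the set $\cP_i\cup\{tx^{\pm1}p^mq^n\mid m,n\geq0\}$, and around no point of the inverse set.
\end{definition}
By \eqref{eq:beta}, we have $\cT_i1=1$.
The function $\cT_iF$ is meromorphic on $\bbC^\times$, as one sees by moving the contour across finitely many poles.
It can have a pole only where the contour is pinched or $\Gamma(tZ_ix^\pm)$ vanishes.
Hence its poles lie in $\mathcal Q_i^\pm$, where
\[
\mathcal Q_i\coloneqq t\cP_i\cup\tilde{\cP}_i\cup\{x\mid x^2\in t^2p^{\bbZ_{\geq0}}q^{\bbZ_{\geq0}}\}.
\]
This set is inner.
Indeed, up to signs and half-integral powers of $p$ and $q$, its elements are $tZ$, $t/Z$, $1/(tZ)$, and $t$.
The parameters cancel in a product of two of them only for $tZ$ and $1/(tZ)$, and then a positive power of $p$ remains.
\begin{lemma}\label{lem:kernel}
Put $g(z)\coloneqq\tilde f_i(x)\,\scrC_{i-1}(x,z)/f_i(z)$.
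Then
\[
\scrC_i(hx,z)-\scrC_i(x/h,z)=g(z/h)-g(hz).
\]
\end{lemma}
\begin{proof}
With $u,v$ as in the definition of $f_i$, we have $\Pi_i/\Pi_{i-1}=\vartheta(uv)/\vartheta(t^2uv)$.
Hence, for every letter,
\[
g(z)=\frac{c}{\Gamma(t^2)\,\Pi_i}\cdot\frac{tz\,\vartheta(x^2)\theta(z^{-2})}{x}\,\Gamma(tx^\pm z^\pm)\prod_Z\frac{\Gamma(hZ_iz^\pm)}{\Gamma(thZ_ix^\pm)}.
\]
Put $r\coloneqq t/h$, so that $r^2\prod_ZZ_i=p$.
After division by
\[
\frac{c}{\Gamma(t^2)\,\Pi_i}\,z\,\theta(z^{-2})\,\Gamma(rx^\pm z^\pm)\prod_Z\frac{\Gamma(Z_iz^\pm)}{\Gamma(qrZ_ix^\pm)},
\]
the assertion becomes
\begin{multline*}
\frac{\vartheta(z^2)}{z}\Bigl(\vartheta(rxz^\pm)\prod_Z\vartheta(rZ_i/x)-\vartheta(rz^\pm/x)\prod_Z\vartheta(rZ_ix)\Bigr)\\
=\frac{r\,\vartheta(x^2)}{x}\Bigl(z^{-2}\vartheta(rx^\pm z)\prod_Z\vartheta(Z_iz)-z^2\vartheta(rx^\pm/z)\prod_Z\vartheta(Z_i/z)\Bigr).
\end{multline*}
The difference $\phi(z)$ of the two sides is holomorphic on $\bbC^\times$ and satisfies $\phi(pz)=p^{-3}z^{-6}\phi(z)$.
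If it is nonzero, it therefore has six zeros modulo $p^\bbZ$.
Since $\phi(1/z)=-\phi(z)$, it vanishes at $\pm1$ and $\pm p^{1/2}$.
At $z=x/r$, both sides equal $(r/x)\,\vartheta(x^2,r^2,x^2/r^2)\prod_Z\vartheta(rZ_i/x)$.
As $\phi$ is also odd under $x\mapsto1/x$, it vanishes at $(x/r)^{\pm1}$ and $(rx)^{\pm1}$.
For generic $x$, these are eight distinct zeros, so $\phi=0$.
\end{proof}
\begin{lemma}[The boundary condition]\label{lem:boundary}
For $F\in\mathcal M_i$ and every $Z$, we have $\reg_{tZ_i}\cT_iF=\reg_{Z_i}F$, where the left-hand side is formed with $\tilde\Omega_i$.
\end{lemma}
\begin{proof}
As $x\to tZ_i$, the contour is pinched only between $z=x/t$ and $Z_i$, and between their inverses.
Move it across the simple poles $z=(x/t)^{\pm1}$.
The remaining integral, without the factor $\prod_Z\Gamma(tZ_ix^\pm)^{-1}$, is holomorphic at $x=tZ_i$.
The two residues contribute equally, and $\lim_{u\to1}(1-u)\Gamma(u)=1/(2c)$.
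It follows that
\[
\tilde\Omega_i(x)\,\cT_iF(x)-\Pi_i^{-1}\,\Omega_i(x/t)F(x/t)
\]
is holomorphic at $x=tZ_i$.
Take the residue against $\dd x/x$, and divide by the same relation for $F=1$.
\end{proof}
\begin{proposition}[The transport relation]\label{prop:transport}
For $0\leq i\leq k$, we have $\cT_iF_i=\tilde F_i$.
\end{proposition}
\begin{proof}
For $i=0$, this is \eqref{eq:beta}.
Suppose that it holds for $i-1$.
For generic $x$, any finite union of translates of $\cP_i\cup\{tx^{\pm1}p^mq^n\}$ by powers of $h$ is inner.
We can therefore choose a single contour that is valid for all the integrals below and remains so after multiplication by $h^{\pm1}$.
By Lemma~\ref{lem:kernel} and \eqref{eq:ellF},
\begin{align*}
\cT_iF_i(hx)-\cT_iF_i(x/h)&=\oint\bigl(g(z/h)-g(hz)\bigr)F_i(z)\frac{\dd z}{z}\\
&=\oint g(z)\bigl(F_i(hz)-F_i(z/h)\bigr)\frac{\dd z}{z}=\tilde f_i(x)\tilde F_{i-1}(x).
\end{align*}
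Thus $\cT_iF_i-\tilde F_i$ is invariant under $x\mapsto qx$.
Its poles lie in $\mathcal Q_i^\pm$, so it is constant.
By Lemma~\ref{lem:boundary}, its regularized value at $tX_i$ is $0$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:ell}]
By Lemma~\ref{lem:boundary} and Proposition~\ref{prop:transport},
\[
\reg_{Y_k}F_k=\reg_{tY_k}\cT_kF_k=\reg_{tY_k}\tilde F_k.\qedhere
\]
\end{proof}
\begin{remark}
We indicate how the elliptic integrals degenerate to \eqref{eq:Hirose}; no proof above depends on this.
Let $(X,Y)=(A,D)$, and let $w$ be admissible.
As in Lemma~\ref{lem:terminating}, $F_i$ vanishes at $Ah^{i-2}$.
When $D_k=Ah^kq^N$, summing \eqref{eq:ellF} gives
\[
F_k(D_k)=\sum_{0\leq n_1\leq\cdots\leq n_k\leq N}\ \prod_{i=1}^kf_i(Ah^{i-1}q^{n_i}).
\]
Take $(A,B,C,D)=(\varepsilon/a,\ qb/\varepsilon,\ pqc/\varepsilon,\ \varepsilon/d)$, and note that $f_i$ is unchanged by $C\mapsto C/p$.
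As $p\to0$ and then $\varepsilon\to0$, the sum becomes \eqref{eq:Hirose} with $s_0=(a,b,c,d)$.
Multiplication of the parameters by $t$ replaces $(\varepsilon,b,c)$ by $(t\varepsilon,t^2b,t^2c)$, where $t^2=ad/(qbc)$.
This is the form of Seki's theorem recalled before Theorem~\ref{thm:ell}.
\end{remark}

\subsection*{Use of AI}
This manuscript, including its proofs, was produced by an AI system.
No computer algebra was used.

\end{document}
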